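\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}

\newcommand{\as}{\mathrm{AS}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\far}{\operatorname{far}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}

\title[Integer metric spaces of odd diameter]{The almost sure theory of integer metric spaces of odd diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We disprove two conjectures of Mubayi and Terry about metric spaces on $n$ points with distances in $\{1,\dots,r\}$, for every odd $r\geq 3$. More precisely, we find a first-order sentence whose probability in a random such space has lower limit $0$ and upper limit $1$, so the conjectured limit law fails. We also count these spaces up to a factor $1+o(1)$. The second term in the logarithm of their number has order $n\log^2 n$, where $n\log n$ was conjectured. Finally, we show that the almost sure theory is undecidable and has continuum many completions.
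\end{abstract}
\maketitle

\section{Introduction}

Choose a graph on $[n]=\{1,\dots,n\}$ uniformly at random. The probability that it satisfies a given first-order sentence tends to either $0$ or $1$ as $n$ grows~\cite{Fagin,GKLT}. A class of finite structures with this property is said to have a \emph{zero-one law}. If the probabilities are only required to converge, one speaks of a \emph{limit law}.

For a class defined by forbidden configurations, a zero-one law is usually proved in two stages. One shows that almost all members lie in a subclass in which the forbidden configurations no longer constrain anything. In that subclass, different candidates for a new point succeed independently, and this gives \emph{extension axioms} which determine the almost sure theory. This was done for $K_\ell$-free graphs in~\cite{KPR}. Goldbring, Hart, and Kruckman~\cite{GHK} carried it out in continuous logic for metric spaces of diameter at most $1$. Their starting point is the theorem of Kozma, Meyerovitch, Peled, and Samotij~\cite{KMPS} that in a typical such space all distances are at least $\frac12-o(1)$, so that the triangle inequality is nearly vacuous.

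Mubayi and Terry~\cite{MT} studied the set $M_r(n)$ of metric spaces on $[n]$ with nonzero distances in $\{1,\dots,r\}$, in the language with a binary relation for each distance. For even $r$ they showed that almost all of these spaces have no distance below $r/2$, and they deduced an asymptotic formula for $|M_r(n)|$ and a zero-one law. For odd $r=2m-1\geq 3$ they obtained the bounds
\[
m^{\binom n2+\Omega(n\log n)}\leq |M_r(n)|\leq m^{\binom n2+o(n^2)}
\]
and made two conjectures. The first is that there is a limit law but no zero-one law \cite[Conjecture 1.8]{MT}. The second is that $|M_r(n)|=m^{\binom n2+\Theta(n\log n)}$ \cite[Section 7]{MT}.\footnote{Numbered references to \cite{MT} and \cite{DSS} follow the arXiv versions.}

In this paper we settle the odd case, and both conjectures turn out to be false. Throughout, $r=2m-1\geq3$ is fixed, $M_n:=M_r(n)$, and $\nu_n$ is the uniform probability measure on $M_n$. We put
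\[
\theta:=1-\frac1m,\qquad \beta:=\log\frac1\theta=\log\frac{r+1}{r-1},\qquad L:=\log n,\qquad D:=\frac{L}{2\beta},
\]
so that $\theta^D=n^{-1/2}$. Logarithms are natural, implied constants may depend on $r$, and $n$ is always assumed to be large.

In Theorem~\ref{thm:main} below, we construct a sentence $\sigma$ such that
\[
\liminf_{n\to\infty}\nu_n(\sigma)=0\qquad\text{and}\qquad\limsup_{n\to\infty}\nu_n(\sigma)=1.
\]
Thus the zero-one law fails, as predicted, but so does the limit law. In Theorem~\ref{thm:count}, we determine $|M_n|$ up to a factor $1+o(1)$. The formula implies that
\[
|M_n|=m^{\binom n2}\exp\left(\frac{n}{8\beta}\log^2\frac{n}{\log n}+O(n\log n)\right).
\]

Both results come from a description of the typical space. Distances in $\{m,\dots,r\}$ can be assigned freely. One may also use the distance $m-1$ on the edges of a graph, at the price that two points with a common neighbor cannot be at distance $r$. If the degrees in this graph are about $k$, then each point gains a factor of about $n^{k/2}$ from the choice of the graph and loses a factor of about $\theta^{k^2/2}$. The best choice is $k=D$. We prove that almost every member of $M_n$ has this form, with all degrees equal to $D+O(\sqrt L)$. Once the graph is fixed, the triangle inequality leaves the other distances independent, and the argument of~\cite{GHK} for extension axioms applies. Here, however, the witnesses can be placed in small definable sets. The resulting axioms let first-order logic quantify over small finite structures, and this destroys convergence.

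In Section 2, we exclude distances below $m-1$ and reduce the problem to a weighted count of graphs. In Section 3, we show that almost all of the weight is carried by sparse graphs with few short cycles. Section 4 contains the asymptotic formula. In Section 5, we prove the extension axioms and Theorem~\ref{thm:main}. The last section shows that the almost sure theory has continuum many completions, all of which are undecidable and have the strict order property. Sections 2--4 use no logic.

We end the introduction with some remarks on related work. Balogh and Wagner~\cite{BW} extended the upper bound $m^{\binom n2+o(n^2)}$ to values of $r$ as large as $n^{1/3-o(1)}$, and the second-order term in the continuous problem was shown in~\cite{KMPS} to have order $n^{3/2}$. Neither result gives the order of the second term for a fixed odd $r$. Several of our techniques are borrowed. The inductions in Sections 2 and 3 follow the vertex-deletion method of Kleitman and Rothschild~\cite{KR}, and the switchings in Section 4 are of the kind used by McKay, Wormald, and Wysocka~\cite{MWW}. Degree fluctuations of size $O(\sqrt{\log n})$ were established in~\cite{DGM} for a related model with a prescribed number of edges. The passage from quantification over small structures to non-convergence goes back to Kaufmann and Shelah~\cite{KS} and Shelah and Spencer~\cite{SS}. M\"uller and Noy~\cite{MN} used it for another hereditary class, the perfect graphs.

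\section{Reduction to a random graph}

Let $M_n^*$ consist of the members of $M_n$ whose nonzero distances are all at least $m-1$. For $X\in M_n$, let $G(X)$ be the graph on $[n]$ whose edges are the pairs at distance $m-1$.

Two vertices of a graph $G$ are \emph{close} if their graph distance is at most $2$, and \emph{far} otherwise. Let $e(G)$ be the number of edges and $\cl(G)$ the number of unordered pairs of distinct close vertices. The \emph{weight} of $G$ is
\[
w(G):=(m-1)^{-e(G)}\theta^{\cl(G)}.
\]
Let $Z_n$ be the total weight of all graphs on $[n]$, and let $\pi_n(G):=w(G)/Z_n$. Adding an isolated vertex preserves weight, so $Z_n$ is nondecreasing.

\begin{lem}\label{lem:fiber}
For every graph $G$ on $[n]$, exactly $m^{\binom n2}w(G)$ spaces $X\in M_n^*$ have $G(X)=G$. In a uniformly random one of these, the distances between pairs that are far in $G$ are independent and uniform on $\{m,\dots,r\}$.
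\end{lem}

\begin{proof}
The only triple from $\{m-1,\dots,r\}$ that violates the triangle inequality is $(m-1,m-1,r)$, up to order. Hence the spaces in question are obtained by giving each close non-adjacent pair any value in $\{m,\dots,r-1\}$ and each far pair any value in $\{m,\dots,r\}$. This can be done in $(m-1)^{\cl(G)-e(G)}m^{\binom n2-\cl(G)}$ ways.
\end{proof}

To show that $M_n^*$ is almost all of $M_n$, we use two known results. Let $C_n$ be the set of spaces in $M_n$ for which there is a partition of $[n]$ such that distances within parts lie in $\{m-1,\dots,r-1\}$ and distances between parts lie in $\{m,\dots,r\}$.

\begin{fact}[{\cite[Theorem 1.5]{MT}}]\label{fact:MT}
For every $\delta>0$ there is $c>0$ such that, for large $n$, all but at most $e^{-cn^2}m^{\binom n2}$ members of $M_n$ differ from some member of $C_n$ on at most $\delta n^2$ pairs.
\end{fact}

The second is a form of the Sauer--Shelah lemma due to Daniely, Schapira, and Shahaf. Let $V$ and $\Sigma$ be finite sets and let $2\leq q\leq|\Sigma|$. A family $\mathcal F\subseteq\Sigma^V$ \emph{$q$-shatters} $T\subseteq V$ if there are $q$-element sets $\Sigma_t\subseteq\Sigma$ such that every member of $\prod_{t\in T}\Sigma_t$ is the restriction of a member of $\mathcal F$.

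\begin{fact}[{\cite[Theorem 1.5]{DSS}}]\label{fact:DSS}
If $\mathcal F$ does not $q$-shatter any set of size greater than $s$, then
\[
|\mathcal F|\leq\sum_{i\leq s}\binom{|V|}{i}\binom{|\Sigma|}{q}^i(q-1)^{|V|-i}.
\]
\end{fact}

\begin{thm}\label{thm:reduction}
There is $c>0$ such that $\nu_n(M_n^*)=1-O(e^{-cn})$. In particular, $|M_n|\sim m^{\binom n2}Z_n$, and the total variation distance between $\pi_n$ and the law of $G(X)$ under $\nu_n$ tends to $0$.
\end{thm}

\begin{proof}
Fix $\epsilon>0$ so small that, for large $n$,
\begin{equation}\label{eq:eps}
(m^2-1)^n\sum_{i\leq2\epsilon n}\binom ni2^{r^2i}\leq\left(m^2-\tfrac12\right)^n.
\end{equation}
Call a set of points \emph{neutral} if its nonzero distances all lie in $\{m,\dots,r-1\}$.

We first count the spaces that have a neutral set of size $s:=\lceil\epsilon n\rceil$ and differ from a member of $C_n$ on at most $\delta n^2$ pairs. Choose the partition, the neutral set, and the exceptional pairs with their distances. Each remaining pair has at most $m$ possible distances, and at most $m-1$ if it lies in the neutral set. The count is therefore at most
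\[
n^n2^nm^{\binom n2}\theta^{\binom s2}\sum_{i\leq\delta n^2}\binom{n^2}{i}r^i.
\]
Taking $\delta$ small and applying Fact~\ref{fact:MT}, we see that at most $e^{-\Omega(n^2)}m^{\binom n2}$ members of $M_n$ have a neutral set of size $s$.

Next we count the spaces with no such neutral set in which $d(u,v)\leq m-2$ for some $u\neq v$. Fix $u$, $v$, $d(u,v)$, and the metric on $V:=[n]\setminus\{u,v\}$. Let $\Sigma:=\{1,\dots,r\}^2$, and let $\mathcal F\subseteq\Sigma^V$ consist of the functions $t\mapsto(d(u,t),d(v,t))$ that complete these data to a metric. Suppose that $\mathcal F$ $m^2$-shatters $T$, with witnessing sets $\Sigma_t$.

Every $(a,b)\in\Sigma_t$ satisfies $|a-b|\leq m-2$. On the other hand, a product of two intervals of $m$ integers always contains a pair with $|a-b|\geq m-1$. As $|\Sigma_t|=m^2$, the set $\Sigma_t$ is not contained in such a product, so two of its elements differ by at least $m$ in some coordinate. For at least half of the points $t\in T$ this is the same coordinate, say the first. Write the two values of that coordinate as $a_t$ and $b_t\geq a_t+m$, and note that $a_t\leq m-1$. For two such points $t\neq t'$, shattering and the triangle inequality at $u$ give
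\[
m\leq\frac{(b_t-a_{t'})+(b_{t'}-a_t)}{2}\leq d(t,t')\leq a_t+a_{t'}\leq r-1.
\]
These points therefore form a neutral set, and so $|T|\leq2\epsilon n$. By Fact~\ref{fact:DSS} and \eqref{eq:eps}, there are at most $n^2r(m^2-\frac12)^n|M_{n-2}|$ spaces of the second kind.

Put $y_n:=|M_n|/m^{\binom n2}\geq1$. The two counts and Lemma~\ref{lem:fiber} give $y_n\leq Z_n+e^{-cn}y_{n-2}$ for some $c>0$ and all large $n$. Since $Z_n\geq Z_{n-2}$, we have $y_n/Z_n\leq1+e^{-cn}y_{n-2}/Z_{n-2}$. Hence $y_n/Z_n$ is bounded, and the same inequality then shows that it is $1+O(e^{-cn})$.
\end{proof}

\section{The graph of short distances}

A cycle is \emph{short} if it has length $3$ or $4$. A graph on $[n]$ is \emph{good} if its short cycles are pairwise vertex-disjoint and number at most $n^{1/10}$. The aim of this section is the following result.

\begin{thm}\label{thm:sparse}
With $\pi_n$-probability tending to $1$, the graph is good and all of its degrees lie between $0.98D$ and $O(L)$.
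\end{thm}

The difficulty is that $w$ does not penalize dense graphs. For example, the graphs of diameter $2$ have total weight close to $1$. We deal with dense pieces by deleting a vertex whose ball of radius $2$ is as large as possible.

Write $N_G(v)$ for the set of neighbors of $v$, and $B_G(v)$ for the set of vertices close to $v$, including $v$. For a set $A$ of vertices of a graph $H$, let $N_H[A]$ consist of $A$ and all neighbors of its elements, and let $\far_H(A)$ be the number of unordered far pairs in $A$. If $H=G-v$ and $A=N_G(v)$, then
\begin{equation}\label{eq:add}
\frac{w(G)}{w(H)}=W_H(A):=(m-1)^{-|A|}\,\theta^{|N_H[A]|+\far_H(A)}\leq1.
\end{equation}
We use three parameters, each of order $L$:
\[
h:=\lceil8D\rceil,\qquad J:=\lceil D/10\rceil,\qquad K:=h+\lceil h^2/J\rceil.
\]
Note that $\theta^h\leq n^{-4}$ and $\theta^J\leq n^{-1/20}$. Call $A$ \emph{heavy} in $H$ if at least $h$ elements $u\in A$ satisfy $|B_H(u)|\leq|N_H[A]|$.

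\begin{lem}\label{lem:heavy}
For every graph $H$ on $n-1$ vertices, the sum of $W_H(A)$ over all heavy sets $A$ is at most $2n$.
\end{lem}

\begin{proof}
Let $A$ be heavy. Among the $u\in A$ with $|B_H(u)|\leq|N_H[A]|$, choose one that minimizes $|A\setminus B_H(u)|$, and put $B:=B_H(u)$. Then $\far_H(A)\geq\frac h2|A\setminus B|$, so
\[
W_H(A)\leq\theta^{|B|}(m-1)^{-|A\cap B|}n^{-2|A\setminus B|}.
\]
For fixed $u$, the sum of the right-hand side over all sets $A$ is at most
\[
\theta^{|B|}\left(1+\frac1{m-1}\right)^{|B|}(1+n^{-2})^n=(1+n^{-2})^n\leq2.
\]
Now sum over $u$.
\end{proof}

\begin{defn}
Let $v$ be a vertex of a graph $G$ on $[n]$. Join two elements of $N_G(v)$ if they are close in $G-v$. The connected components of the resulting graph are the \emph{branches} at $v$. The vertex $v$ is \emph{degenerate} if it has at most $J$ branches.
\end{defn}

Let $\mathcal S_n$ be the set of graphs on $[n]$ with maximum degree at most $K$ and no degenerate vertex.

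\begin{lem}\label{lem:dense}
The graphs on $[n]$ outside $\mathcal S_n$ have total weight at most $e^{L^2/(16\beta)}Z_{n-1}$.
\end{lem}

\begin{proof}
For a vertex $v$ of $G$, we write $H=G-v$ and $A=N_G(v)$. By Lemma~\ref{lem:heavy}, the graphs in which $A$ is heavy in $H$ for some $v$ have total weight at most $2n^2Z_{n-1}$. Discard them. We have $|B_G(v)|=|N_H[A]|+1$, and $|B_G(u)|\geq|B_H(u)|+1$ for $u\in A$. Hence the remaining graphs have the following property.
\begin{itemize}
\item[$(*)$] Each vertex $v$ has fewer than $h$ neighbors $u$ with $|B_G(u)|\leq|B_G(v)|$.
\end{itemize}

Suppose that $|B_G(v)|>h^2$ for some $v$, and choose $v$ to maximize $|B_G(v)|$. Then $|A|<h$ by $(*)$, while $|N_H[A]|\geq h^2$. The total weight of such graphs is at most $n\cdot n^h\theta^{h^2}Z_{n-1}\leq Z_{n-1}$.

We may now assume that $|B_G(v)|\leq h^2$ for all $v$. Let $u$ be a nondegenerate neighbor of $v$. At least $J$ neighbors $x$ of $u$ lie outside the branch at $u$ that contains $v$. Each such $x$ belongs to $B_G(v)$, and $u$ is the only common neighbor of $x$ and $v$. It follows that every vertex has at most $h^2/J$ nondegenerate neighbors. In particular, if there is no degenerate vertex, then $G\in\mathcal S_n$.

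Otherwise, choose $v$ to maximize $|B_G(v)|$ among the degenerate vertices. By $(*)$, it has fewer than $h$ degenerate neighbors, so $|A|\leq K$. Given $v$ and $H$, we can specify $A$ by choosing one vertex from each branch and then adding vertices one at a time, each close in $H$ to an earlier one. This gives at most $n^J(Kh^2+1)^K$ possibilities. Since $W_H(A)\leq1$, these graphs have total weight at most
\[
n^{J+1}(Kh^2+1)^KZ_{n-1}=\exp\left(\frac{L^2}{20\beta}+O(L\log L)\right)Z_{n-1}.
\]
Adding the three bounds proves the lemma.
\end{proof}

Call a graph \emph{tame} if its maximum degree is at most $K$ and every branch has at most $40$ elements. Tameness is preserved by deleting edges. If $uv$ is an edge of $G$, then the neighbors of $v$ outside the branch containing $u$ are close to $u$ in $G$ and far from $u$ in $G-uv$. The same holds with $u$ and $v$ exchanged. Thus, for every edge $uv$ of a tame graph $G$,
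\begin{equation}\label{eq:edge}
w(G)\leq\theta^{\deg u+\deg v-80}\,w(G-uv).
\end{equation}
Call a vertex \emph{low} if its degree is at most $1.01D$. Let $\mathcal T_n$ be the set of tame graphs on $[n]$ with at least $n/(4K)$ low vertices.

\begin{lem}\label{lem:tame}
We have $\pi_n(\mathcal S_n\setminus\mathcal T_n)\to0$.
\end{lem}

\begin{proof}
Suppose that $G\in\mathcal S_n$ is not tame. Then some branch at some vertex $v$ contains distinct vertices $x_0,\dots,x_{40}$, each of which after the first is close in $G-v$ to an earlier one. Delete the edges $vx_1,\dots,vx_{40}$ to obtain $G'$. Each $x_i$ is far in $G-v$ from all vertices of the other branches at $v$, and there are at least $J$ of those. So \eqref{eq:add} gives $w(G)\leq\theta^{40J}w(G')\leq n^{-2}w(G')$. As $G'$ has maximum degree at most $K$, it arises from at most $nL^{O(1)}$ choices of $v,x_0,\dots,x_{40}$. Therefore the members of $\mathcal S_n$ that are not tame have probability at most $n^{-1}L^{O(1)}$.

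Now fix a pair $uv$. By \eqref{eq:edge}, the probability that $G$ is tame and $uv$ is an edge with no low endpoint is at most $\theta^{2.02D-80}=O(n^{-1.01})$. By Markov's inequality, the tame graphs with more than $n/4$ such edges have probability $o(1)$. A member of $\mathcal S_n$ has no isolated vertices, and so it has at least $n/2$ edges. If at least $n/4$ of them have a low endpoint, then there are at least $n/(4K)$ low vertices.
\end{proof}

\begin{prop}\label{prop:tame}
We have $\pi_n(\mathcal T_n)\to1$.
\end{prop}

\begin{proof}
Put $q_n:=\pi_n(\mathcal T_n)$. Lemmas~\ref{lem:dense} and~\ref{lem:tame} give
\begin{equation}\label{eq:rec1}
1-q_n\leq o(1)+e^{L^2/(16\beta)}Z_{n-1}/Z_n.
\end{equation}
Extend a graph in $\mathcal T_n$ by joining a new vertex to $j:=\lfloor D\rfloor$ low vertices. By \eqref{eq:add},
\begin{equation}\label{eq:rec2}
\frac{Z_{n+1}}{Z_n}\geq q_n\binom{\lceil n/(4K)\rceil}{j}(m-1)^{-j}\theta^{j(1.01D+1)+j^2/2}\geq q_ne^{L^2/(10\beta)}.
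\end{equation}
For the last step, the logarithm of the factor multiplying $q_n$ in the middle expression is $DL-1.51\beta D^2-O(L\log L)$, and $DL-1.51\beta D^2=0.1225L^2/\beta$.

By \eqref{eq:rec1} and \eqref{eq:rec2}, there is a sequence $\eta_n\to0$ such that $q_{n-1}\geq\frac12$ implies $q_n\geq1-\eta_n$. It therefore suffices to show that $q_n\geq\frac12$ infinitely often. If this fails, then \eqref{eq:rec1} gives $Z_n\leq3e^{L^2/(16\beta)}Z_{n-1}$ for all large $n$, and hence $\log Z_n\leq(1+o(1))nL^2/(16\beta)$.

On the other hand, let $G$ be uniformly random among the graphs on $[n]$ with $b:=\lfloor nD/2\rfloor$ edges, and let $P$ be its number of paths with two edges. Then $w(G)\geq m^{-b}\theta^P$ and $\E P\leq3\binom n3\big(b/\binom n2\big)^2\leq nD^2/2$. Jensen's inequality yields
\[
\log Z_n\geq\log\binom{\binom n2}{b}-b\log m-\frac{\beta nD^2}{2}=\frac{nL^2}{8\beta}-O(nL\log L),
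\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Suppose that $G\in\mathcal T_n$ has a vertex $v$ of degree less than $0.98D$. There are at least $n^{400}L^{-O(1)}$ ways to join $v$ to $400$ further low vertices. By \eqref{eq:add}, each resulting graph $G'$ satisfies
\[
w(G')/w(G)=\Omega\big(\theta^{400(1.01+0.98)D}\big)=\Omega(n^{-398}).
\]
A given $G'$ arises in at most $n(K+400)^{400}$ ways. Hence such graphs $G$ have probability at most $n^{-1}L^{O(1)}$. By Proposition~\ref{prop:tame}, the event $\mathcal A$ that $G$ is tame with minimum degree at least $0.98D$ has probability tending to $1$.

Fix a set $F$ of $i\leq8$ pairs. If $G\in\mathcal A$ contains $F$, then $i$ applications of \eqref{eq:edge} give $w(G)=O(n^{-0.98i})w(G-F)$. So the probability that $G\in\mathcal A$ and $F\subseteq G$ is $O(n^{-0.98i})$. The union of two distinct intersecting short cycles has $i\leq8$ edges and at most $i-1$ vertices. On $\mathcal A$, the expected number of such unions is thus $O(n^{-0.84})$, and the expected number of short cycles is $O(n^{0.08})$. Markov's inequality finishes the proof.
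\end{proof}

\section{The asymptotic formula}

For $\bar k=(k_1,\dots,k_n)$, put
\[
S:=\sum_ik_i,\qquad S_2:=\sum_ik_i(k_i-1),\qquad\lambda:=S_2/S.
\]
Call $\bar k$ \emph{admissible} if $S$ is even and $2\leq k_i\leq L^2$ for all $i$. We write $(S-1)!!$ for $1\cdot3\cdots(S-1)$. The following is a special case of a theorem of McKay~\cite{McKay}.

\begin{fact}\label{fact:McKay}
Uniformly over admissible $\bar k$, the number of graphs on $[n]$ with degree sequence $\bar k$ is
\[
(1+o(1))\frac{(S-1)!!}{\prod_ik_i!}\exp\left(-\frac\lambda2-\frac{\lambda^2}4\right).
\]
\end{fact}

The weight $w$ favors short cycles, and their effect is recorded by the last two terms of the polynomial
\[
Q(\lambda):=-\frac\lambda2-\frac{\lambda^2}4+(\theta^{-3}-1)\frac{\lambda^3}6+(\theta^{-2}-1)\frac{\lambda^4}8.
\]

\begin{lem}\label{lem:switch}
Uniformly over admissible $\bar k$, the good graphs with degree sequence $\bar k$ have total weight
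\[
(1+o(1))\,(S-1)!!\,m^{-S/2}e^{Q(\lambda)}\prod_i\frac{\theta^{\binom{k_i}2}}{k_i!}.
\]
\end{lem}

\begin{proof}
All graphs in this proof have degree sequence $\bar k$, and distances are graph distances. Note that $S_2\geq S\geq2n$.

We first check that a uniformly random such graph is good with probability $1-o(1)$. Let $F$ be a set of at most $8$ pairs, let $uv\in F$, and let $G\supseteq F$. There are $S-O(L^4)\geq n$ oriented edges $xy\notin F$ with neither end equal or adjacent to $u$ or $v$. Replacing $uv,xy$ by $ux,vy$ produces a graph containing $F\setminus\{uv\}$, and each graph is produced at most $L^4$ times. By induction, $\Prob(F\subseteq G)\leq(L^4/n)^{|F|}$. Thus the expected number of short cycles is $L^{O(1)}$, and the expected number of intersecting pairs of them is $n^{-1}L^{O(1)}$, which suffices.

Let $\Gamma(a_3,a_4)$ be the set of good graphs with exactly $a_i$ cycles of length $i$ for $i=3,4$. Fix $i\in\{3,4\}$ and suppose that $a_3+a_4+1\leq n^{1/10}$. Put $\Gamma:=\Gamma(a_3,a_4)$, and let $\Gamma'$ be the class obtained by increasing $a_i$ by one. A \emph{switching} consists of $G\in\Gamma$, $G'\in\Gamma'$, and $3i$ distinct vertices $(x_j,v_j,y_j)_{j\in\mathbb Z/i\mathbb Z}$ such that $G'$ is obtained from $G$ by deleting the edges $x_jv_j$ and $v_jy_j$ and adding the non-edges $v_jv_{j+1}$ and $y_jx_{j+1}$. We count switchings in two ways.

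Given $G$, there are $S_2^i$ choices of $i$ oriented paths $x_jv_jy_j$. For all but a fraction $O(n^{-4/5})$ of them, the $v_j$ are at distance at least $10$ from each other and from all short cycles. We claim that each such choice gives a switching. The short cycles of $G$ survive. Consider a short cycle of $G'$ that uses an added edge. Removing the added edges from it leaves paths of length at most $3$, so each of these paths has both ends in a single triple $\{x_j,v_j,y_j\}$. Since added edges join different triples, the cycle uses at least two of them, and the paths have length at most $2$. A path of positive length would then form, with deleted edges, a short cycle of $G$ through some $v_j$. Hence the cycle uses only added edges, and it must be $v_1\cdots v_i$. This proves the claim.

Given $G'$, there are $2i(a_i+1)$ choices of $(v_j)$ and $S^i$ choices of the oriented edges $y_jx_{j+1}$. For all but a fraction $O(n^{-4/5})$ of them, these edges are at distance at least $10$ from each other and from all short cycles. Each such choice again gives a switching. Indeed, the reverse operation destroys $v_1\cdots v_i$ and no other short cycle. Suppose that it creates a short cycle, using say the edge $v_jy_j$. From $y_j$, this cycle follows at least one and at most three edges of $G'$ to another endpoint of an added edge. That endpoint can only be $x_{j+1}$. Then $y_jx_{j+1}$ lies on a short cycle of $G'$, contrary to our choice. The case of an edge $x_jv_j$ is symmetric.

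With $\mu_i:=\lambda^i/(2i)$, we conclude that $|\Gamma'|=(1+O(n^{-4/5}))|\Gamma|\,\mu_i/(a_i+1)$. Iterating gives
\[
|\Gamma(a,b)|=(1+o(1))\,|\Gamma(0,0)|\,\frac{\mu_3^a\mu_4^b}{a!\,b!},
\]
uniformly for $a+b\leq n^{1/10}$. Since $\mu_i\leq L^8$, summing over $a$ and $b$ shows that the number in Fact~\ref{fact:McKay} is $(1+o(1))|\Gamma(0,0)|e^{\mu_3+\mu_4}$.

A graph in $\Gamma(a,b)$ has exactly $\sum_i\binom{k_i}2-3a-2b$ pairs at distance $2$. Its weight is therefore $w_0\theta^{-3a-2b}$, where $w_0:=m^{-S/2}\prod_i\theta^{\binom{k_i}2}$. So the total weight is
\[
(1+o(1))\,w_0\,|\Gamma(0,0)|\exp(\theta^{-3}\mu_3+\theta^{-2}\mu_4),
\]
and the lemma follows from Fact~\ref{fact:McKay}.
\end{proof}

It remains to sum over $\bar k$. For $z>0$, define a function $f$ and a random variable $\xi_z$ by
\[
f(z):=\sum_{j\geq0}\frac{\theta^{\binom j2}z^j}{j!},\qquad\Prob(\xi_z=j):=\frac{\theta^{\binom j2}z^j}{j!\,f(z)}.
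\]
The ratios $\rho_j:=\Prob(\xi_z=j+1)/\Prob(\xi_z=j)=z\theta^j/(j+1)$ satisfy $\theta/2\leq\rho_{j+1}/\rho_j\leq\theta$. Let $j_z\geq0$ be least with $\rho_{j_z}\leq1$. Then
\begin{equation}\label{eq:tail}
\Prob(\xi_z=j_z\pm i)\leq\theta^{\binom i2}\,\Prob(\xi_z=j_z)\qquad(i\geq0).
\end{equation}
Consequently, uniformly in $z$, we have $\Prob(\xi_z=j_z)=\Omega(1)$, $\E\xi_z=j_z+O(1)$, and $\operatorname{Var}\xi_z=O(1)$. If $z>1$, then $j_z\geq1$ and $\theta/2\leq\rho_{j_z}\leq1$. In that case each parity of $\xi_z$ has probability $\Omega(1)$, and
\begin{equation}\label{eq:mode}
\log z=\beta j_z+\log j_z+O(1).
\end{equation}

We have $f'(z)/f(z)=f(\theta z)/f(z)=\E\theta^{\xi_z}$. This is positive and nonincreasing in $z$, because its derivative with respect to $\log z$ is $\operatorname{Cov}(\xi_z,\theta^{\xi_z})\leq0$. We may therefore define $z_n>0$ and $\lambda_n$ by
\[
nf'(z_n)=mz_nf(z_n),\qquad\lambda_n:=\frac{z_nf''(z_n)}{f'(z_n)}.
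\]
Clearly $z_n\to\infty$. Writing $\xi$ for $\xi_{z_n}$, we have $mz_n^2=n\E\xi$ and $\lambda_n=\E[\xi(\xi-1)]/\E\xi$. The first of these identities and \eqref{eq:mode} give $2\beta j_{z_n}+\log j_{z_n}=L+O(1)$, that is,
\begin{equation}\label{eq:jn}
j_{z_n}=\frac{L-\log L}{2\beta}+O(1).
\end{equation}

\begin{thm}\label{thm:count}
As $n\to\infty$,
\[
|M_n|\sim\frac1{\sqrt2}\,m^{\binom n2}f(z_n)^n\exp\left(Q(\lambda_n)-\frac{mz_n^2}2\right).
\]
Moreover, under $\nu_n$, the degree sequence of $G(X)$ is within total variation distance $o(1)$ of a sequence of $n$ independent copies of $\xi_{z_n}$ conditioned to have even sum.
\end{thm}

\begin{proof}
Let $\bar\xi$ be a sequence of $n$ independent copies of $\xi$, and put
\[
S_0:=mz_n^2=\Theta(nL),\qquad g(S):=\tfrac12\big(S\log(S/S_0)-S+S_0\big).
\]
Then $0\leq g(S)\leq(S-S_0)^2/(2S_0)$. Define
\[
Y(\bar k):=\exp\big(g(S)+Q(\lambda)-Q(\lambda_n)\big)
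\]
if $2\leq k_i\leq L^2$ for all $i$, and $Y(\bar k):=0$ otherwise. By Stirling's formula, $(S-1)!!\sim\sqrt2(S/e)^{S/2}$. So the quantity in Lemma~\ref{lem:switch} equals
\begin{equation}\label{eq:term}
(1+o(1))\sqrt2\,f(z_n)^ne^{Q(\lambda_n)-S_0/2}\,\Prob(\bar\xi=\bar k)\,Y(\bar k).
\end{equation}
By Theorem~\ref{thm:sparse}, $Z_n$ is asymptotic to the sum of \eqref{eq:term} over all $\bar k$ with even sum. From now on we evaluate $S$, $S_2$, $\lambda$, and $Y$ at $\bar\xi$. The probability that $S$ is even is $\frac12(1+(\E(-1)^\xi)^n)$, which tends to $\frac12$. In view of Theorem~\ref{thm:reduction}, both assertions will follow once we show that $\E|Y-1|\to0$.

The second derivative of $t\mapsto\log\E e^{t\xi}$ is $\operatorname{Var}\xi_{z_ne^t}=O(1)$. As $\E S=S_0$, the Chernoff bound gives $\Prob(|S-S_0|\geq t)\leq2e^{-\Omega(t^2/n)}$ for all $t\geq0$. Since $S_0/n\to\infty$, it follows that $g(S)\to0$ in probability and $\E e^{4g(S)}=O(1)$.

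Let $\mathcal E$ be the event that all entries of $\bar\xi$ lie in $[2,L^2]$. By \eqref{eq:tail} and \eqref{eq:jn}, it has probability $1-e^{-\Omega(L^2)}$. Conditioning on $\mathcal E$ keeps the entries independent and changes their first two moments by at most $e^{-\Omega(L^2)}$. By Hoeffding's inequality, outside an event of conditional probability $\exp(-\Omega(n^{1/2}/L^8))$, the averages $S/n$ and $S_2/n$ are within $n^{-1/4}$ of $\E\xi$ and $\E[\xi(\xi-1)]$, and then $Q(\lambda)-Q(\lambda_n)=o(1)$. Everywhere on $\mathcal E$, this difference is $O(L^8)$. Hence $\E[\mathbf 1_{\mathcal E}\,e^{4(Q(\lambda)-Q(\lambda_n))}]=O(1)$.

Thus $Y\to1$ in probability, and $\E Y^2=O(1)$ by the Cauchy--Schwarz inequality. Together these imply $\E|Y-1|\to0$.
\end{proof}

\begin{cor}\label{cor:structure}
We have
\[
|M_n|=m^{\binom n2}\exp\left(\frac n{8\beta}\log^2\frac n{\log n}+O(n\log n)\right).
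\]
With $\nu_n$-probability tending to $1$, the space $X$ lies in $M_n^*$ and every vertex of $G(X)$ has degree $D+O(\sqrt L)$.
\end{cor}

\begin{proof}
Put $j:=j_{z_n}$. By \eqref{eq:tail} and \eqref{eq:mode},
\[
\log f(z_n)=j\log z_n-\beta\binom j2-\log j!+O(1)=\frac{\beta j^2}2+O(L).
\]
The first assertion follows from \eqref{eq:jn} and Theorem~\ref{thm:count}. For the second, \eqref{eq:tail} shows that $\Prob(|\xi-j|>2\sqrt{L/\beta}+1)=O(n^{-2})$. Now apply a union bound and Theorems~\ref{thm:reduction} and~\ref{thm:count}.
\end{proof}

\section{Extension axioms and the failure of the limit law}

Unless another language is named, formulas are first-order formulas in the relations $d(x,y)=i$ for $1\leq i\leq r$. We write $\nu_n(\sigma)$ for the proportion of $M_n$ that satisfies $\sigma$.

\begin{defn}
A subset of a space $X$ is \emph{coded} if it has the form
\[
U(p,q):=\{y\in X\ :\ d(p,y)=m-1\text{ and }d(q,y)=r\}
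\]
for some $p,q\in X$. The \emph{trace} of a point $y$ on a set $A$ is $\tr_A(y):=\{a\in A:d(a,y)=r\}$.
\end{defn}

For $\ell\geq1$, let $\Psi_\ell$ be the following extension axiom: whenever $|A|\leq\ell$, $0\leq s\leq\ell$, and $A_1,\dots,A_s\subseteq A$, there is a coded set with exactly $s$ elements $y_1,\dots,y_s$ such that $\tr_A(y_i)=A_i$ for each $i$. This is a first-order sentence, and it implies $\Psi_{\ell'}$ for $\ell'\leq\ell$. Taking $A=\emptyset$, it provides coded sets of every size up to $\ell$.

The next proof adapts the argument of \cite[Section 2]{GHK}. The upper bound on the degrees matters here, because the point $q$ has to exclude all of the unwanted neighbors of $p$.

\begin{thm}\label{thm:extension}
With $\ell_n:=\lfloor L^{1/3}\rfloor$, we have $\lim_{n\to\infty}\nu_n(\Psi_{\ell_n})=1$.
\end{thm}

\begin{proof}
Write $\ell=\ell_n$. By Corollary~\ref{cor:structure}, we may condition on $X\in M_n^*$ and $G(X)=G$, where all degrees of $G$ are $D+O(\sqrt L)$. Fix $A$ and $A_1,\dots,A_s$. Balls of radius $4$ in $G$ have size $O(L^4)$. So we can greedily choose $N=\Omega(n/L^4)$ pairs of points $(p_j,q_j)$ such that these $2N$ points are at graph distance at least $5$ from each other and from $A$.

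For each $j$, fix distinct neighbors $y_{j1},\dots,y_{js}$ of $p_j$. Let $\mathcal E_j$ be the event that $U(p_j,q_j)=\{y_{j1},\dots,y_{js}\}$ and $\tr_A(y_{ji})=A_i$ for all $i$. It depends only on the distances between $N_G(p_j)$ and $A\cup\{q_j\}$. These pairs are far in $G$, and different indices $j$ involve different pairs. By Lemma~\ref{lem:fiber}, the events $\mathcal E_j$ are independent. A far pair is at distance $r$ with probability $1/m$ and at some other distance with probability $\theta\geq1/m$, so
\[
\Prob(\mathcal E_j)\geq m^{-\ell^2-\ell}\,\theta^{\deg p_j}=n^{-1/2-o(1)}.
\]
The probability that no $\mathcal E_j$ occurs is at most $\exp(-n^{1/2-o(1)})$. There are only $\exp(O(L^{4/3}))$ choices of $A,s,A_1,\dots,A_s$, and a union bound completes the proof.
\end{proof}

\begin{lem}\label{lem:code}
For each $t\geq1$ there is a formula $\varphi_t(x_1,\dots,x_t;\bar u)$ with the following property. If $X\models\Psi_\ell$, and $A\subseteq X$ is a union of two coded sets with $|A|^t\leq\ell$, then every relation $R\subseteq A^t$ is defined by $\varphi_t(\bar x;\bar c)$ for some parameters $\bar c$ in $X$.
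\end{lem}

\begin{proof}
Four parameters define $A$. By $\Psi_\ell$, every family of at most $\ell$ subsets of $A$ equals $\{\tr_A(y):y\in U(p,q)\}$ for some $p,q$. Fix a linear order on $A$ and use two parameters to represent its nonempty initial segments in this way. The order is then definable, since $a\leq b$ if and only if every segment containing $b$ contains $a$.

The \emph{pattern} of a tuple $\bar a\in A^t$ is $\{(i,j):a_i\leq a_j\}$. A tuple is determined by its pattern and its underlying set. For each of the finitely many patterns, use two more parameters to represent the family of underlying sets of the tuples in $R$ with that pattern. The formula $\varphi_t$ says that $\bar x\in A^t$ and that $\{x_1,\dots,x_t\}$ belongs to the family attached to the pattern of $\bar x$.
\end{proof}

Let $\psi$ be a sentence in any finite relational language. A \emph{coded model} of $\psi$ in $X$ is a model of $\psi$ whose universe is a nonempty coded set and whose relations are restrictions of instances of the formulas $\varphi_t$. Such a model is specified by a tuple of parameters of fixed length. By relativizing $\psi$, we see that ``these parameters specify a coded model of $\psi$'' is a first-order condition. Lemma~\ref{lem:code} has the following consequence.
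\begin{itemize}
\item[$(\dagger)$] If $X\models\Psi_\ell$, the symbols of $\psi$ have arity at most $t$ (where $t\geq1$), and $\psi$ has a model of size $s$ with $s^t\leq\ell$, then $\psi$ has a coded model of size $s$ in $X$.
\end{itemize}

Recall that the \emph{spectrum} of $\psi$ is the set of sizes of its finite models. We need a weak form of the characterization of spectra by Jones and Selman~\cite{JS}.

\begin{fact}\label{fact:JS}
A set of positive integers whose binary expansions can be recognized in polynomial time is the spectrum of a sentence in some finite relational language.
\end{fact}

Define $\tau_0:=1$, $\tau_{j+1}:=2^{\tau_j}$, and $n_j:=\lceil\exp(2^{\tau_j/3})\rceil$.

\begin{thm}[Failure of the limit law]\label{thm:main}
For every periodic set $I\subseteq\mathbb N$ there is a sentence $\sigma_I$ such that
\[
\lim_{j\to\infty}\big(\nu_{n_j}(\sigma_I)-\mathbf 1_I(j)\big)=0.
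\]
In particular, if $I$ is the set of even numbers, then $\liminf_n\nu_n(\sigma_I)=0$ and $\limsup_n\nu_n(\sigma_I)=1$.
\end{thm}

\begin{proof}
By Fact~\ref{fact:JS}, there are sentences $\psi$ and $\psi'$ with spectra $\{\tau_i:i\in I\}$ and $\{\tau_i:i\notin I\}$, respectively. Let $t\geq2$ bound the arities of their symbols. Let $\sigma_I$ say that there is a coded model $A$ of $\psi$ such that, for every coded model $B$ of $\psi'$, some instance of $\varphi_2$ defines an injection from $B$ into $A$.

Let $n=n_j$ with $j$ large, so that $L\sim2^{\tau_j/3}$ and $(2\tau_j)^t\leq\ell_n$. By Corollary~\ref{cor:structure} and Theorem~\ref{thm:extension}, with probability $1-o(1)$ the space $X$ satisfies $\Psi_{\ell_n}$ and all of its coded sets have size $O(L)$, which is less than $\tau_{j+1}$. Fix such an $X$. Every coded model of $\psi$ or $\psi'$ then has size at most $\tau_j$.

Suppose that $j\in I$. By $(\dagger)$, there is a coded model $A$ of $\psi$ of size $\tau_j$. Every coded model $B$ of $\psi'$ admits an injection into $A$, and its graph is defined by an instance of $\varphi_2$, by Lemma~\ref{lem:code} applied to $A\cup B$. So $X\models\sigma_I$.

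Suppose that $j\notin I$. Then there is a coded model of $\psi'$ of size $\tau_j$, while every coded model of $\psi$ is strictly smaller. So $X\models\neg\sigma_I$.
\end{proof}

The theorem also applies to the continuous logic of~\cite{GHK}. After all distances are divided by $r$, the continuous formula $\min\{1,|r\,d(x,y)-i|\}$ takes only the values $0$ and $1$, and it vanishes exactly when $d(x,y)=i/r$. Thus $\sigma_I$ translates into a $\{0,1\}$-valued continuous sentence on these spaces. The approximate zero-one law of~\cite{GHK} therefore fails if Lebesgue measure on $[0,1]$ is replaced by counting measure on $\{\frac1r,\frac2r,\dots,1\}$, for any odd $r\geq3$.

\section{Model-theoretic properties of \texorpdfstring{$T_{\as}$}{T\_AS}}

Let $T_{\as}$ be the set of sentences $\sigma$ with $\nu_n(\sigma)\to1$. This is a consistent, deductively closed theory, and by Theorem~\ref{thm:extension} it contains every $\Psi_\ell$.

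\begin{thm}
$T_{\as}$ has continuum many completions. Each of them has the strict order property, and hence is not simple.
\end{thm}

\begin{proof}
Let $I_k$ be the periodic set of natural numbers whose $k$th binary digit is $1$. Any prescription of finitely many digits is met by infinitely many $j$. By Theorem~\ref{thm:main}, any prescription of truth values for finitely many of the sentences $\sigma_{I_k}$ therefore holds with probability tending to $1$ along some subsequence. It is thus consistent with every finite subset of $T_{\as}$. By compactness, every assignment of truth values to all the $\sigma_{I_k}$ extends to a completion.

By Lemma~\ref{lem:code}, in any model of $T_{\as}$ the instances of $\varphi_2$ define linear orders of every finite size. So the sets defined by $\varphi_2(x,b;\bar c)$, as $b$ and $\bar c$ vary, include arbitrarily long strictly increasing chains.
\end{proof}

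\begin{thm}
No consistent theory containing $T_{\as}$ is decidable.
\end{thm}

\begin{proof}
For a sentence $\psi$ with one binary relation symbol, let $\psi^*$ say that $\psi$ has a coded model. The map $\psi\mapsto\psi^*$ is computable. If $\psi$ has a finite model, then $\psi^*\in T_{\as}$ by $(\dagger)$. If it has none, then $\psi^*$ fails in every finite space, and $\neg\psi^*\in T_{\as}$. A decision procedure for a consistent theory containing $T_{\as}$ would thus decide whether $\psi$ has a finite model. This is impossible by Trakhtenbrot's theorem~\cite{Trakh}.
\end{proof}

For even $r$, by comparison, the almost sure theory is that of a random edge-colored complete graph, which is complete, decidable, and simple (see \cite[Section 2]{MT}).

\end{document}
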